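\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gauge}{gauge}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\stMap}{\mathscr M\!\mathit{ap}}
\newcommand{\M}{\mathscr M}
\newcommand{\X}{\mathscr X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathbb A}
\newcommand{\cB}{\mathbb B}
\newcommand{\cG}{\mathbb G}
\newcommand{\cH}{\mathbb H}
\newcommand{\cO}{\mathbb O}
\newcommand{\cU}{\mathbb U}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}

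\begin{document}

\title{Elmendorf's Theorem for Orbispaces\\ via Sections of Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

An orbispace is a space whose points are allowed to have automorphisms. There
are two classical ways of making this precise. A \emph{topological groupoid}
$\cG$ lists the points and the isomorphisms between them. Its \emph{stack}
$\M_\cG$ of principal bundles retains only what is independent of that list.
Functors between groupoids form a space, but there are too few of them. Maps
between stacks are the right ones, but they form a stack rather than a space.

Gepner and Henriques \cite{GH07} reconciled the two descriptions by means of
\emph{fibrant} groupoids. They showed that both lead to the homotopy theory of
diagrams of spaces on a category $\Orb$ of orbits, for an essentially
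arbitrary family of isotropy groups. This is an analog of Elmendorf's theorem
\cite{Elm83}, which describes $G$-spaces by their diagrams of fixed points.

Later work has mostly concerned compact Lie groups. K\"orschgen \cite{Kor18}
and Schwede \cite{Sch20} identify $\Orb$-spaces with unstable global homotopy
theory. Gepner and Meier \cite{GM23} construct $\Orb$ as an $\infty$-category
of topological stacks, drawing on the fibrant groupoids of \cite{GH07}.
Clough, Cnossen and Linskens \cite{CCL24} obtain $\Orb$-spaces as a
localization of sheaves on separated differentiable stacks, using the
linearization of proper Lie groupoids. As far as we know, the general theorem
has only its original proof. This paper gives a shorter one. We use the
definitions of \cite{GH07}, but none of its results.

\subsection{Statement of results}

Fix an essentially small class $\cF$ of topological groups, closed under
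isomorphism, such that every finite power of a group in $\cF$ is paracompact.
The remaining definitions are recalled in the text. In brief, a cellular
groupoid is built from cells $D^d\times\cO$, where $\cO$ presents the stack of
principal $K$-bundles for some $K\in\cF$. The functor $R$ sends a groupoid to
the $\Orb$-space of maps from orbits into it, and $L$ is its left adjoint.
Their derived functors are $\RR=R\circ\fib$ and $\LL=L\circ\cof$, where $\fib$
is fibrant replacement of groupoids and $\cof$ is cellular replacement of
$\Orb$-spaces. The main theorems of \cite{GH07}, numbered 1.5 and 1.6 there,
are the following.

\begin{theorem}\label{A}
Let $\cG$ be a fibrant topological groupoid. Let $\cH$ be a topological
groupoid with paracompact object space, for instance a cellular one. Then $\M$
induces a weak equivalence $\map(\cH,\cG)\approx\map(\M_\cH,\M_\cG)$.
\end{theorem}

\begin{theorem}\label{B}
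For every $\Orb$-space $X$ and every topological groupoid $\cG$, the derived
unit and counit
\[
\cof X\longrightarrow\RR\LL X,\qquad\qquad \LL\RR\cG\longrightarrow\fib\cG
\]
are weak equivalences. For every $\Orb$-space $Y$ and every cellular groupoid
$\cH$, they induce natural weak equivalences
\begin{align}
\map(\cof Y,X)&\approx\map(\LL Y,\fib\LL X),\label{ffL}\\
\map(\cH,\fib\cG)&\approx\map(\cof\RR\cH,\RR\cG).\label{ffR}
\end{align}
\end{theorem}

\subsection{The idea of the proof}

A map of stacks $\M_\cH\to\M_\cG$ is a principal $\cG$-bundle $P\to\cH_0$ with
an action of $\cH$. To realize it by a functor is to choose a section of
$P\to\cH_0$, and \emph{this section need not respect the action of $\cH$}. On
the other hand, $\cG$ is fibrant precisely when its bundles over paracompact
spaces have sections, unique up to homotopy. Applied to $T\times\cH$ for
CW-complexes $T$, these two remarks prove Theorem~\ref{A}.

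Consequently, for fibrant $\cG$ and paracompact $\cH_0$, the weak homotopy
type of $\map(\cH,\cG)$ depends only on the two stacks
(Corollary~\ref{morita}). Apart from the behavior of cells, this is all that
Theorem~\ref{B} needs. In \cite{GH07} the required instances of this
invariance are established by hand, ahead of Theorem~\ref{A}. Table~1 shows
what is saved by reversing the order. We also avoid retracting $\fib\cG$ onto
$\cG$, a step for which \cite{GH07} takes $\cG$ to be paracompact.

\begin{center}
\small
\begin{tabular}{|p{3.6cm}|p{4.2cm}|p{2.9cm}|}
\hline
To be shown & In \cite{GH07} & Here\\
\hline\hline
Maps of stacks come from functors, uniquely up to homotopy &
A $2$-categorical colimit over covers; fibrant groupoids as retracts of their
replacements &
Existence and uniqueness of sections\\
\hline
Further applications of $\fib$ do not change mapping spaces &
A monad structure on $\fib$; explicit homotopies &
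Special cases of Corollary~\ref{morita}\\
\hline
The derived unit is a weak equivalence &
Two inductions over cells; a gluing lemma for homotopy equivalences &
One induction\\
\hline
\end{tabular}

\smallskip
Table 1.
\end{center}

The ingredients have a history. The description of maps by bundles goes back
to Hilsum and Skandalis \cite{HS87} (see also \cite{Mrc96}), and it is well
known that functors correspond to bundles with a section \cite[\S3]{Ler10}.
The argument closest to our proof of Theorem~\ref{A} is Noohi's
\cite[\S6]{Noo10}, which uses spaces of lifts to compute mapping stacks whose
source is a paracompact \emph{space}. Lemma~\ref{universal} is the argument of
Milnor and Dold \cite{Mil56,Dol63}; versions for groupoids appear in
\cite{GH07,Noo12}. Finally, Section~\ref{s:orb} keeps the outline of
\cite{GH07}: the unit is treated cell by cell, the counit follows formally,
and a Whitehead theorem handles mapping spaces.

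\subsection{A convention concerning representable maps}

The theorems come in two versions, and we prove both. In \emph{case~1} all
continuous functors and all maps of stacks are allowed. In \emph{case~2} one
allows only \emph{faithful} maps, those that induce closed embeddings on the
automorphism groups of all points. This restriction applies to mapping spaces,
mapping stacks and attaching maps alike.

Faithfulness is tested one point at a time. So it is unaffected by isomorphism
of maps and by composition with equivalences of stacks. For the same reason, a
family of maps parametrized by a space is faithful exactly when each of its
members is.

\section{Topological Groupoids}

\subsection{Conventions}

Spaces are compactly generated and weak Hausdorff,\footnote{The spaces in
\cite{GH07} are Hausdorff. Attaching cells preserves this property, so our
constructions apply equally under that convention.} and paracompact spaces are
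Hausdorff. We use the following standard facts; see \cite{Ste67},
\cite[Appendix~A]{Sch18} and \cite[Proposition~2.4.2]{Hov99}. Product with a
space preserves colimits. A finite product of quotient maps is a quotient map,
and a quotient map remains one over any open or closed subspace of its target.
A compact subset of a transfinite composite of closed inclusions lies in one
of its stages.

A space is \emph{built from} a class of spaces $B$ if it is obtained from the
empty space by a possibly transfinite sequence of attachments of cells
$D^d\times B$ along maps defined on $S^{d-1}\times B$, with colimits taken at
limit ordinals. The same words apply to groupoids and to diagrams of spaces.

For a topological groupoid $\cG$, we write $\cG_n$ for the space of strings of
$n$ composable arrows, and $s,t:\cG_1\to\cG_0$ for source and target. We call
$\cG$ \emph{paracompact} if all the $\cG_n$ are. A space is regarded as a
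groupoid with only identity arrows, and a group $K$ gives a groupoid $\cB K$
with one object. Maps from a space $T$ to the space of functors
$\map(\cH,\cG)$ are the same as functors $T\times\cH\to\cG$. Taking $T=[0,1]$
defines homotopies.

\subsection{Principal bundles}

A (principal) \emph{$\cG$-bundle} on a space $T$ is a space $P$ with a map
$a:P\to\cG_0$, a left action $\cG_1\times_{\cG_0}P\to P$, and an invariant map
$\pi:P\to T$. We require that $\pi$ have local sections and that
$(g,p)\mapsto(gp,p)$ be a homeomorphism
$\cG_1\times_{\cG_0}P\to P\times_TP$. For $p$ and $q$ in the same fiber, $p/q$
denotes the arrow with $(p/q)q=p$. A \emph{bundle map} is an equivariant map
over $\cG_0$; if it covers the identity of $T$, it is an isomorphism. The
\emph{unit bundle} is $s:\cG_1\to\cG_0$, with $a=t$.

The $\cG$-bundles form a stack $\M_\cG$ on the category of spaces. A functor
$f$ induces a map of stacks $\M_f$, and $f$ is a \emph{Morita equivalence} if
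$\M_f$ is an equivalence.

A \emph{$\cG$-bundle on a groupoid $\cH$} is a $\cG$-bundle on $\cH_0$ with a
commuting right action $P\times_{\cH_0}\cH_1\to P$. A functor $f:\cH\to\cG$
gives the example
\[
P_f=\{(g,x)\in\cG_1\times\cH_0: s(g)=f(x)\},\qquad (g,x)h=(gf(h),s(h)).
\]

The \emph{gauge groupoid} $\gauge(P)$ of a $\cG$-bundle on $T$ has object
space $T$ and arrow space $(P\times_{\cG_0}P)/\cG$, with composition
$[p,q][q,r]=[p,r]$. Its arrows are the isomorphisms between fibers of $P$.
More precisely, the arrow space represents $T\times_{\M_\cG}T$, so gauge
groupoids are preserved by equivalences of stacks. The gauge groupoid of the
unit bundle is $\cG$ itself.

The next two lemmas are classical. We include their proofs.

\begin{lemma}\label{dictionary}
\textup{(i)} The groupoid of all maps $\M_\cH\to\M_\cG$ is naturally
equivalent to the groupoid of $\cG$-bundles on $\cH$, with $\M_f$
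corresponding to $P_f$.

\textup{(ii)} A bundle map $\cG_1\to P$ induces a Morita equivalence
$\cG\to\gauge(P)$, which carries $P$ to the unit bundle of $\gauge(P)$.
\end{lemma}

\begin{proof}
(i) Evaluating a map $\varphi$ on the unit bundle of $\cH$ gives a
$\cG$-bundle $P$ on $\cH_0$. Right multiplication identifies the two pullbacks
of the unit bundle to $\cH_1$, so by naturality $\cH$ acts on $P$. Conversely,
$P$ defines the map $Q\mapsto P\times_\cH Q$, and $P\times_\cH\cH_1=P$. A local
section of $Q$ gives a local isomorphism $P\times_\cH Q\cong\varphi(Q)$. By the
definition of the action, it does not depend on the section, so these
isomorphisms glue.

(ii) Put $\cA=\gauge(P)$, acting on $P$ by $p[p,q]=q$. The induced map of
stacks sends $Q$ to $(P\times_{\cG_0}Q)/\cG$, and in particular $P$ to
$\cA_1$. Its inverse is $Q'\mapsto P\times_\cA Q'$. Indeed, the natural maps
$(p,[p,q])\mapsto q$ and $q'\mapsto[p,(p,q')]$ are bundle maps covering the
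identity.
\end{proof}

\begin{lemma}\label{sections}
Let $P$ be a $\cG$-bundle on $\cH$. The sections of the map of spaces
$P\to\cH_0$ are in natural bijection with the pairs consisting of a functor
$f:\cH\to\cG$ and an isomorphism $P_f\cong P$.
\end{lemma}

\begin{proof}
Given a section $\sigma$, define $f$ on objects $x$ and arrows $h:y\to x$ by
\[
f(x)=a(\sigma(x)),\qquad f(h)=\big(\sigma(x)h\big)\big/\sigma(y).
\]
This is a functor because the two actions commute, and
$(g,x)\mapsto g\sigma(x)$ is an isomorphism $P_f\cong P$. Conversely, an
isomorphism $P_f\cong P$ carries the section $x\mapsto(1_{f(x)},x)$ of $P_f$
to a section of $P$. The two constructions are mutually inverse.
\end{proof}

\subsection{Cellular topological groupoids}

\begin{definition}
An \emph{orbit} is a paracompact groupoid isomorphic to the gauge groupoid of
a principal $K$-bundle on a nonempty space, for some $K\in\cF$. A groupoid is
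\emph{cellular} if it is built from orbits.
\end{definition}

Equivalently, an orbit is a paracompact groupoid $\cO$ that receives a Morita
equivalence from some $\cB K$ with $K\in\cF$. One direction is
Lemma~\ref{dictionary}(ii). For the other, $\cO$ is the gauge groupoid of its
unit bundle, which corresponds to a $K$-bundle. Note that any two objects of
an orbit are isomorphic.

By Lemma~\ref{cells}, attaching $D^d\times\cO$ to $\cG$ has the effect of
attaching $D^d\times\cO_n$ to each $\cG_n$. Hence cellular groupoids are
paracompact, by Lemma~\ref{paracompact}.

\subsection{Fibrant topological groupoids}

\begin{definition}
A $\cG$-bundle is \emph{universal} if it receives a bundle map from every
$\cG$-bundle with paracompact base, and any two such maps are homotopic
through bundle maps. A groupoid is \emph{fibrant} if its unit bundle is
universal.
\end{definition}

Bundle maps $P\to\cG_1$ correspond to sections $\sigma$ of $P$, by the formula
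$p\mapsto p/\sigma(\pi p)$. So the definition says the following.
\begin{equation}\label{fibrant}
\parbox{10cm}{\emph{$\cG$ is fibrant if and only if every $\cG$-bundle with
paracompact base has a section, and any two of its sections are homotopic
through sections.}}
\end{equation}

Let $E_n$ be the space of tuples $(g_0,\dots,g_n)$ of arrows of $\cG$ with a
common target. Let $E$ be the quotient of $\coprod_n\Delta^n\times E_n$ whose
points are the ordered formal sums $r_0g_0+\dots+r_ng_n$, subject to the rule
that a term with $r_i=0$ may be deleted. The groupoid $\cG$ acts on $E$ by
left multiplication. The arrows $g_{i-1}^{-1}g_i$ identify $E_n/\cG$ with
$\cG_n$, so $E/\cG$ is the fat realization $\|\cG\|$. In \cite{GH07} the space
$E$ is denoted $\|\mathbb E\cG\|$.

\begin{lemma}\label{universal}
The map $\pi:E\to\|\cG\|$ is a universal $\cG$-bundle.
\end{lemma}

\begin{proof}
For $0<m<1$, let $V_m\subset\|\cG\|$ be the open set on which no partial sum
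$r_0+\dots+r_i$ equals $m$. These sets cover $\|\cG\|$. Over $V_m$, let
$e(\sum r_ig_i)$ be the arrow $g_i$ for the first $i$ with $r_0+\dots+r_i>m$.
The map $e$ is continuous and equivariant. So $p\mapsto e(p)^{-1}p$ descends
to a section over $V_m$, and $p/q=e(p)e(q)^{-1}$ is continuous. Thus $E$ is a
$\cG$-bundle.

Let $P$ be a $\cG$-bundle with paracompact base. Choose local sections
$\sigma_i$, indexed by a totally ordered set, and a locally finite partition
of unity $\varphi_i$ supported in their domains. Then
\[
p\longmapsto\sum_i\varphi_i(\pi p)\,\big(p/\sigma_i(\pi p)\big)
\]
is a bundle map $P\to E$. It is continuous because it factors locally through
some $\Delta^n\times E_n$. Any two bundle maps $f,f':P\to E$ are joined by the
homotopy $(1-\tau)f+\tau f'$, obtained by concatenating formal sums.
Concatenation is continuous because $[0,1]\times E\times_{\cG_0}E$ is a
quotient of the disjoint union of the spaces
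$[0,1]\times\Delta^a\times\Delta^b\times E_{a+b+1}$.
\end{proof}

\begin{definition}
The \emph{fibrant replacement} of $\cG$ is $\fib\cG=\gauge(E)$. The inclusion
$\cG_1=E_0\to E$ induces a natural functor $\eta:\cG\to\fib\cG$.
\end{definition}

\begin{proposition}\label{fib}
\textup{(i)} The groupoid $\fib\cG$ is fibrant, and $\eta$ is a Morita
equivalence.

\textup{(ii)} The functor $\fib$ commutes with products with spaces, with
attaching cells, and with transfinite composites of cell attachments. It
preserves orbits and cellular groupoids.
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{dictionary}(ii), $\M_\eta$ is an equivalence that carries
the universal bundle $E$ to the unit bundle of $\fib\cG$.

(ii) Using the local sections of $E$, one identifies $(\fib\cG)_n$ with
$(E\times_{\cG_0}\dots\times_{\cG_0}E)/\cG$, where there are $n+1$ factors.
Writing out the formal sums in each factor gives
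\[
(\fib\cG)_n=\Big(\coprod_{a_0,\dots,a_n}
\Delta^{a_0}\times\dots\times\Delta^{a_n}\times\cG_{a_0+\dots+a_n+n}\Big)
\Big/\!\sim,
\]
where $\sim$ deletes vertices of weight zero. This expression commutes with
products with spaces and with colimits of the spaces $\cG_N$. The first claim
therefore follows from Lemma~\ref{cells}. Filtering by $a_0+\dots+a_n$ shows
that $(\fib\cG)_n$ is built from the spaces $\cG_N$, so $\fib$ preserves
paracompactness by Lemma~\ref{paracompact}. By (i) it also preserves
faithfulness, and carries orbits to orbits. Hence it preserves cellular
groupoids.
\end{proof}

\section{Topological Stacks}

\subsection{Weak homotopy types}

Let $c:M\to\X$ be a map from a space to a stack. A \emph{lift} of a map
$\varphi:T\to\X$ is a map $f:T\to M$ together with an isomorphism
$cf\cong\varphi$. Two lifts are \emph{homotopic} if they are the ends of a
lift of $T\times[0,1]\to T\to\X$.

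\begin{definition}
The map $c$ is \emph{classifying} if every map from a CW-complex to $\X$ has a
lift, and any two of its lifts are homotopic.
\end{definition}

In \cite[\S3.4]{GH07}, the \emph{weak homotopy type} of $\X$ is defined by a
terminal object in the homotopy category of CW-complexes over $\X$. In our
terms, this is a CW-complex $W$ with a classifying map $W\to\X$.

\begin{lemma}\label{unique}
If $c:M\to\X$ and $c':M'\to\X$ are classifying, then any map $f:M\to M'$ with
$c'f\cong c$ is a weak equivalence.
\end{lemma}

\begin{proof}
It suffices to show that $[T,M]\to[T,M']$ is bijective for every CW-complex
$T$. Given $g':T\to M'$, lift $c'g'$ to $g:T\to M$. Then $fg$ and $g'$ are
lifts of the same map, so they are homotopic. Given a homotopy $h$ from $fg_0$
to $fg_1$, lift $c'h$ to a homotopy $k$ in $M$. For $i=0,1$, the maps $k_i$
and $g_i$ are lifts of the same map. Hence $g_0\simeq k_0\simeq k_1\simeq g_1$.
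\end{proof}

Thus any classifying map $M\to\X$ computes the weak homotopy type: $W\to\X$
lifts to a weak equivalence $W\to M$. Such a $W$ does exist when $M$ does.
Indeed, $|\Sing M|\to M$ is a Serre fibration and a weak equivalence (see
\cite[\S2]{EG11}), so its composite with $c$ is again classifying.

\subsection{Maps into a fibrant groupoid}

The \emph{mapping stack} $\stMap(\M_\cH,\M_\cG)$ assigns to a space $T$ the
groupoid of maps from $\M_T\times\M_\cH\simeq\M_{T\times\cH}$ to $\M_\cG$. By
definition, $\map(\M_\cH,\M_\cG)$ is its weak homotopy type. The assignment
$f\mapsto\M_f$ gives a map
\[
c:\map(\cH,\cG)\longrightarrow\stMap(\M_\cH,\M_\cG).
\]

\begin{theorem}\label{classifying}
If $\cG$ is fibrant and $\cH_0$ is paracompact, then $c$ is classifying.
\end{theorem}

\begin{proof}
Let $T$ be a CW-complex. By Lemma~\ref{dictionary}(i), a map from $T$ to the
mapping stack is a $\cG$-bundle $P$ on $T\times\cH$. A lift is a functor
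$f:T\times\cH\to\cG$ with an isomorphism $P_f\cong P$. (In case~2, any such
$f$ is faithful because the given map is.) By Lemma~\ref{sections}, lifts are
therefore sections of $P\to T\times\cH_0$. In the same way, homotopies of
lifts are homotopies of sections. The space $T\times\cH_0$ is built from
$\cH_0$, so it is paracompact by Lemma~\ref{paracompact}. Now apply
(\ref{fibrant}).
\end{proof}

\begin{corollary}\label{morita}
Let $\cH'\to\cH$ be a Morita equivalence between groupoids with paracompact
object spaces, and let $\cG\to\cG'$ be a Morita equivalence between fibrant
groupoids. Then $\map(\cH,\cG)\to\map(\cH',\cG')$ is a weak equivalence.
\end{corollary}

\begin{proof}
This map covers an equivalence of mapping stacks, so
Theorem~\ref{classifying} and Lemma~\ref{unique} apply.
\end{proof}

\section{$\Orb$-spaces}\label{s:orb}

\subsection{The orbit category}

For $K\in\cF$, put $\cU K=\fib\cB K$. By Proposition~\ref{fib}, this is a
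fibrant orbit. Let $\Orb'$ be the topological category with objects $\cF$ and
morphism spaces $\map(\cU J,\cU K)$. As in \cite[\S4.1]{GH07}, we let $\Orb$
be any small topological category with a continuous functor to $\Orb'$ that is
a weak equivalence on morphism spaces and reaches every object up to homotopy
equivalence. Objects of $\Orb$ are denoted by their images in $\cF$.

\begin{remark}
The introduction of \cite{GH07} uses the model
$\Orb(J,K)=\|\mathbb M\mathrm{ap}(\cB J,\cB K)\|$. The groupoid of functors
appearing here is the action groupoid of $K$, acting by conjugation on the
space of homomorphisms $\map(\cB J,\cB K)$. Let us check that this model is
included.

Read $\sum r_ig_i$ as a step function on $[0,1]$ with marked break points. Two
such functions can be paired, by marking the union of their break points. The
pairing is associative and unital, and it is continuous on each simplex of the
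standard triangulation of $\Delta^a\times\Delta^b$. It gives natural maps
$\fib\cH\times\fib\cG\to\fib(\cH\times\cG)$. Combined with composition and
evaluation of functors, these define the composition in $\Orb$ and the functor
to $\Orb'$. Now consider
\[
\Orb(J,K)\longrightarrow\map(\cU J,\cU K)
\xrightarrow{\ \eta^*\ }\map(\cB J,\cU K).
\]
The composite is a homeomorphism. Indeed, over each of the open sets
$V_m\subset\|\cB K\|$ from the proof of Lemma~\ref{universal}, it is the
identity of $V_m\times\map(\cB J,\cB K)$. The second map is a weak equivalence
by Corollary~\ref{morita}, and hence so is the first.
\end{remark}

An \emph{$\Orb$-space} is a continuous functor from $\Orb^{\mathrm{op}}$ to
spaces. Weak equivalences are defined objectwise. An $\Orb$-space is
\emph{cellular} if it is built from the representable functors $\Orb(-,K)$.
From the projective model structure \cite{Pia91} we need two facts. There is a
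natural weak equivalence $q:\cof X\to X$ with $\cof X$ cellular, and
$\map(Y,-)$ preserves weak equivalences when $Y$ is cellular.

\subsection{Comparison with topological groupoids}

Define $R\cG$ by $R\cG(K)=\map(\cU K,\cG)$. We need its left adjoint only on
cellular $\Orb$-spaces. The Yoneda lemma gives
$\map(\Orb(-,K),R\cG)=\map(\cU K,\cG)$, and mapping spaces turn colimits into
limits. By induction on cells, we get a natural homeomorphism
\[
\map(X,R\cG)\cong\map(LX,\cG),
\]
where $LX$ is built in the same way as $X$, with $\cU K$ in place of
$\Orb(-,K)$. This determines the functor $L$ in both cases, and shows that
$LX$ is cellular.

\begin{proposition}\label{unit}
For every cellular $\Orb$-space $X$, the map $u:X\to R\fib LX$ adjoint to
$\eta$ is a weak equivalence.
\end{proposition}

\begin{proof}
Fix an object $J$ of $\Orb$ and write $F=\map(\cU J,-)$. We show by induction
on cells that $u:X(J)\to F(\fib LX)$ is a weak equivalence. If $X$ is empty,
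so are both sides. For $X=\Orb(-,K)$, the map in question is
\[
v:\Orb(J,K)\longrightarrow F(\cU K)\longrightarrow F(\fib\cU K).
\]
It is a weak equivalence by the choice of $\Orb$ and Corollary~\ref{morita}.

Assume the claim for $X$, and let $X'$ be obtained by attaching
$D^d\times\Orb(-,K)$. Put $\cG=\fib LX$ and $\cG'=\fib LX'$. By
Proposition~\ref{fib}, $\cG'$ is obtained from $\cG$ by attaching
$D^d\times\fib\cU K$. Let $\rho$ be the function to $[0,1]$ given by the norm
of the disk coordinate on the new cell, and by $1$ elsewhere. It is defined on
$X'(J)$, and also on $\cG'_0$, where it is constant on isomorphism classes.
All objects of $\cU J$ are isomorphic, so $\rho$ is constant along any functor
$\cU J\to\cG'$. This defines a continuous function $\rho$ on $F(\cG')$, and
$u$ preserves $\rho$. The part of $F(\cG')$ over an open subset of $[0,1]$ is
obtained by applying $F$ to the corresponding part of $\cG'$.

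Over $[0,1)$ and over $(0,1)$, the groupoid $\cG'$ is $V\times\fib\cU K$,
where $V$ is the open disk or the punctured open disk. There $u$ is the weak
equivalence
\[
1\times v:V\times\Orb(J,K)\longrightarrow V\times F(\fib\cU K).
\]
Over $(0,1]$, pushing radially outward gives deformation retractions of
$X'(J)$ onto $X(J)$ and of $\cG'$ onto $\cG$. In case~2 the latter is through
faithful functors, since the attaching map is faithful. It induces a
deformation retraction of this part of $F(\cG')$ onto $F(\cG)$. So $u$ is a
weak equivalence over $(0,1]$, by the inductive hypothesis. Finally, a map
that is a weak equivalence over two open sets covering its target, and over
their intersection, is a weak equivalence \cite[Chapter~10, \S7]{May99}.

At a limit ordinal, $X$ is the union of the earlier stages $X^\alpha$, and
$\cG=\fib LX$ is the union of the closed subgroupoids
$\cG^\alpha=\fib LX^\alpha$. Given a map from a compact space to $F(\cG)$,
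evaluate it at one object of $\cU J$. The result lies in some $\cG^\alpha_0$.
No arrow joins $\cG^\alpha$ to its complement, so the whole map factors
through $F(\cG^\alpha)$. Thus the homotopy groups and path components of both
$X(J)$ and $F(\cG)$ are the colimits of those of the earlier stages.
\end{proof}

\subsection{Weak equivalences}

\begin{definition}
A functor $e$ between topological groupoids is a \emph{weak equivalence} if
$\RR e$ is one, that is, if $\map(\cU K,\fib e)$ is a weak equivalence for
every $K\in\cF$.
\end{definition}

\begin{remark}
In \cite[\S4.3]{GH07} this is phrased with the homotopy groups of
$\map(\cU K,\fib\cG)$ based at the points $\fib b$, for $b:\cB K\to\cG$. That
is the same condition, because every path component contains such a point. By
Corollary~\ref{morita}, it is enough to show that any $f:\cB K\to\fib\cG$ is
homotopic to some $\eta b$. A bundle over a point has a section, so
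Lemma~\ref{sections} gives a functor $b$ with $\M_f\cong\M_{\eta b}$. Then
$f\simeq\eta b$ by Theorem~\ref{classifying}.
\end{remark}

\begin{proposition}[Whitehead theorem]\label{whitehead}
If $e$ is a weak equivalence between cellular groupoids, then $\fib e$ is a
homotopy equivalence.
\end{proposition}

\begin{proof}
Write $f:\cA\to\cA'$ for $\fib e$. Both $\cA$ and $\cA'$ are fibrant and
cellular. Given an orbit $\cO$, choose a Morita equivalence $\cB K\to\cO$. By
Corollary~\ref{morita}, the restrictions
\[
\map(\cO,-)\longrightarrow\map(\cB K,-)\longleftarrow\map(\cU K,-)
\]
are weak equivalences on fibrant groupoids. So $\map(\cO,f)$ is a weak
equivalence for every orbit $\cO$.

We construct $g:\cA'\to\cA$ and a homotopy $fg\simeq1$ one cell at a time,
taking unions at limit ordinals. By adjunction, extending them over a cell
$D^d\times\cO$ means extending a lift up to homotopy along $\map(\cO,f)$,
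together with its homotopy, from $S^{d-1}$ to $D^d$. This is possible for any
weak equivalence of spaces \cite[Chapter~9, \S6]{May99}. Now $\map(\cO,g)$ is
also a weak equivalence for every $\cO$, so the same construction gives $g$ a
right homotopy inverse. Hence $g$ and $f$ are homotopy equivalences.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
Combine Theorem~\ref{classifying} with Lemma~\ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The derived unit is the map $u$ of Proposition~\ref{unit} for the cellular
object $\cof X$, so it is a weak equivalence.

The derived counit $\varepsilon:\LL\RR\cG\to\fib\cG$ is adjoint to
$q:\cof\RR\cG\to R\fib\cG$. The naturality relation
$\fib(\varepsilon)\circ\eta=\eta_{\fib\cG}\circ\varepsilon$ is adjoint to
\[
\RR(\varepsilon)\circ u=R(\eta_{\fib\cG})\circ q.
\]
Here $u$ and $q$ are weak equivalences, and so is $R(\eta_{\fib\cG})$ by
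Corollary~\ref{morita}. Hence $\RR(\varepsilon)$ is a weak equivalence, which
means that $\varepsilon$ is one.

The comparison (\ref{ffL}) is the zigzag
\[
\map(\cof Y,X)\xleftarrow{\ q_*\ }\map(\cof Y,\cof X)
\xrightarrow{\ u_*\ }\map(\cof Y,\RR\LL X),
\]
whose last term is $\map(\LL Y,\fib\LL X)$ by adjunction. Both arrows are weak
equivalences because $\cof Y$ is cellular.

The comparison (\ref{ffR}) is the zigzag
\[
\map(\cH,\fib\cG)\xleftarrow{\ \eta^*\ }\map(\fib\cH,\fib\cG)
\xrightarrow{\ \varepsilon^*\ }\map(\LL\RR\cH,\fib\cG),
\]
whose last term is $\map(\cof\RR\cH,\RR\cG)$ by adjunction. It fits with the
commutative square
\[
\xymatrix@C=1.6cm{
\map(\fib\fib\cH,\fib\cG)\ar[r]^{(\fib\varepsilon)^*}\ar[d]_{\eta^*}
&\map(\fib\LL\RR\cH,\fib\cG)\ar[d]^{\eta^*}\\
\map(\fib\cH,\fib\cG)\ar[r]^{\varepsilon^*}&\map(\LL\RR\cH,\fib\cG).}
\]
All the source groupoids are cellular, hence paracompact. So the three maps
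$\eta^*$ are weak equivalences by Corollary~\ref{morita}. The top arrow is a
homotopy equivalence by Proposition~\ref{whitehead}. Therefore $\varepsilon^*$
is a weak equivalence.
\end{proof}

By Proposition~\ref{fib}, the stack of a cellular groupoid is also the stack
of a fibrant cellular groupoid. By Theorem~\ref{B} and
Corollary~\ref{morita}, every $\Orb$-space $X$ is weakly equivalent to the
image under $\RR$ of the fibrant cellular groupoid $\fib\LL X$. So $\M$ and
$\RR$ are homotopically essentially surjective as well as homotopically fully
faithful. In this sense cellular stacks, fibrant cellular groupoids and
$\Orb$-spaces have the same homotopy theory.

\appendix
\section{Appendix: Two Lemmas on Attaching Cells}

We learned the following use of Michael's selection theorem from \cite{nLab}.

\begin{lemma}\label{paracompact}
A space built from paracompact spaces is paracompact.
\end{lemma}

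\begin{proof}
A $T_1$ space is paracompact if and only if every lower semicontinuous map
from it to the nonempty closed convex subsets of a Banach space has a
continuous selection \cite[Theorem~$3.2''$]{Mic56}. On a paracompact space,
any selection given on a closed subset then extends, because replacing the
values on that subset by the selected points preserves lower semicontinuity.
If $B$ is paracompact, then so is $D^d\times B$, and $S^{d-1}\times B$ is
closed in it. A selection can therefore be constructed one cell at a time.
\end{proof}

\begin{lemma}\label{cells}
Let $\cG$ and $\cA$ be topological groupoids, and let
$f:S^{d-1}\times\cA\to\cG$ be a functor. The pushout
$\cG'=\cG\cup_f(D^d\times\cA)$ exists and satisfies
$\cG'_n=\cG_n\cup_f(D^d\times\cA_n)$ for all $n$. Transfinite composites of
such attachments are also computed level by level. If the attaching maps are
faithful, these are colimits in case~2 as well.
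\end{lemma}

\begin{proof}
Define $\cG'_n$ by the formula. As sets, these form the nerve of the disjoint
union of $\cG$ and $\operatorname{int}(D^d)\times\cA$. We must show that the
continuous bijection from $\cG'_n$ to the space $Z$ of composable $n$-tuples
in $\cG'_1$ has a continuous inverse. Composition is then continuous, and
inversion and the universal property come from the levelwise pushouts.

The space $Z$ is closed in $(\cG'_1)^n$, so it is a quotient of its preimage
in $(\cG_1\sqcup D^d\times\cA_1)^n$. That preimage is the union of two closed
subsets. One is $D^d\times\cA_n$, on which the inverse is the characteristic
map of the cell. The other consists of the tuples with all entries in
$\cG_1\sqcup S^{d-1}\times\cA_1$, and on it the inverse is the map to $\cG_n$
given by $f$. Both are continuous. At a limit ordinal, the corresponding
inverse is continuous on compact subsets, since these lie in earlier stages.

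Finally, every automorphism group in the colimit is that of an object of $\cG$
or of an open cell. So if the attaching maps are faithful, then so are the
maps into the colimit, and a functor out of the colimit is faithful exactly
when its restrictions are.
\end{proof}

\end{document}
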